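\documentclass[pre,aps]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\sumh}{\sum\nolimits_h}

\begin{document}

\title{The Critical Coupling for Vortex Pairs in the Discrete Nonlinear Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Computations by Bramburger, Cuevas-Maraver and Kevrekidis show that a lattice holds co- and counterwinding vortex pairs at rest up to a critical coupling. We prove a sharp asymptotic law for this threshold on the infinite lattice. At large coupling $C$, the smallest separation of a stationary pair of well-separated vortices along a lattice axis is asymptotic to an explicit multiple of $C^{-5/4}\exp(\pi\rho\sqrt{2C})$. Here $\pm\ii\rho$ are the complex singularities of the continuum vortex profile nearest to the real axis. Beyond this separation there are nonlinearly stable pairs. The result extends to any number of vortices of either sign. We also show that sufficiently separated site-centered configurations exist at all but finitely many values of $C>0$.
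\end{abstract}

\maketitle

\section{Introduction}

The discrete nonlinear Schr\"odinger equation (DNLS) is a standard model for waveguide arrays and for condensates in optical lattices~\cite{book}. In its defocusing two-dimensional form it supports vortices on a nonzero background. Single lattice vortices were computed in~\cite{CJKL} and constructed at weak coupling in~\cite{Bram}. In the continuum two vortices cannot remain at rest: they translate if their charges are opposite and rotate if their charges agree.

Bramburger, Cuevas-Maraver and Kevrekidis~\cite{BCK} found numerically, on finite lattices, that discreteness halts both motions. Their two-vortex state (2VS), with cores at $(\pm c,0)$, persists up to a turning point $C_t$ that increases with $c$. There it meets a second branch (0VS), and an asymmetric branch (1VS) bifurcates nearby. The last two branches are unstable, and the 2VS first loses stability at $C\approx0.08$. That work gives no existence proof and no formula for $C_t(c)$, and it leaves open whether stationary or stable pairs survive at strong coupling.

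The closest rigorous results that we know concern related models. Hudson and Ortner~\cite{HO} glued well-separated screw dislocations into lattice equilibria, and Alicandro et al.~\cite{ADGP} obtained metastable vortices in models of XY type. In both cases the core has the size of one cell, so the pinning is of order one. For wide cores the pinning is smaller than every power of the lattice spacing. Jenkinson and Weinstein~\cite{JW} proved exponential upper bounds on it for the focusing DNLS. Formal exponential asymptotics for one-dimensional dark solitons are given in~\cite{LKP}. To hold a pair at rest one needs a lower bound, for a two-dimensional profile that is not explicit and decays slowly.

Our conclusions are the following.
\begin{itemize}
\item At large $C$ we determine the critical separation of co- and counterwinding pairs, including its prefactor and its dependence on direction. In particular, the critical coupling is asymptotic to $(\log c)^2/(2\pi^2\rho^2)$.
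\item Beyond the critical separation we construct the stationary states and compute their Morse indices. Nonlinearly stable pairs exist at every large coupling. The same analysis covers any number of vortices.
\item For all but finitely many $C>0$, every sufficiently separated configuration of site-centered vortices is close to a stationary state.
\end{itemize}
Our reduction follows the approach to Ginzburg--Landau vortices in~\cite{DKM}, and our gluing at fixed coupling follows~\cite{HO}. The idea of obtaining a nonzero constant from positivity in a convolution equation comes from the theory of separatrix splitting for maps~\cite{HM,GS}.

Section II introduces the model and states the results. Section III constructs the lattice solutions from a single approximate vortex. Section IV constructs that vortex and computes the force pinning it. Section V lists what remains open.

\section{Formulation}

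We consider
\[
\ii\dot\psi_{n,m}-|\psi_{n,m}|^2\psi_{n,m}+\frac{\varepsilon}{2}\Delta\psi_{n,m}=0,\qquad (n,m)\in\Z^2,
\]
with background density $\omega$ and coupling $C=\varepsilon/\omega$, as in~\cite{BCK}. Put $h=\sqrt{2/C}$, $x=h(n,m)$ and $\psi_{n,m}=\sqrt\omega\,u(x,\omega t)\ee^{-\ii\omega t}$. Then
\begin{equation}\label{dnls}
\ii u_t=E'(u):=-\Delta_hu-\NN(u),\qquad \NN(u)=(1-|u|^2)u,
\end{equation}
where $\Delta_h$ is the five-point Laplacian of mesh $h$. The formal energy is
\[
E(u)=\sumh\Big(\tfrac12|\nabla_hu|^2+\tfrac14(1-|u|^2)^2\Big).
\]
Here $\sumh=h^2\sum_{x\in h\Z^2}$ and $\nabla_h$ is the forward difference quotient. We identify $\mathbb C$ with $\R^2$ and write $u\cdot v=\operatorname{Re}\bar uv$, $u\wedge v=\operatorname{Im}\bar uv$ and $\jp x=(1+|x|^2)^{1/2}$. Except in Section~\ref{sec:AC}, constants denoted by $K$ or implied by $\lesssim$ do not depend on $h$ or on the vortex positions.

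The continuum vortex $U=f(|x|)\ee^{\ii\theta}$ solves $-\Delta U=\NN(U)$. Its profile $f$ is odd and real analytic, with $f'>0$. At infinity it has an expansion $f=1-\frac12r^{-2}+\cdots$ in powers of $r^{-2}$, which may be differentiated~\cite{CEQ,HH}. We use the following theorem of del Pino, Felmer and Kowalczyk~\cite{DFK}. On the space $X$ with squared norm $\int|\nabla\xi|^2+(U\cdot\xi)^2+\jp x^{-2}|\xi|^2$,
\begin{equation}\label{DFK}
\mathcal B(\xi):=\int|\nabla\xi|^2-(1-f^2)|\xi|^2+2(U\cdot\xi)^2\ge0,
\end{equation}
with equality only on the span of $\partial_1U$ and $\partial_2U$. We write $\mathcal L$ for the operator associated with $\mathcal B$.

Two constants enter the results. The first is the point $\rho\in(0,\infty)$ at which $s\mapsto f(\ii s)$ blows up. For the second, let $A$ be the solution on $[0,\pi]$ of
\begin{equation}\label{inner}
2\sin^2(\kappa/2)A(\kappa)=A^{*3}(\kappa),\qquad A=1+O(\kappa^2),
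\end{equation}
where $(A*B)(\kappa)=\int_0^\kappa A(s)B(\kappa-s)\,ds$. Extend $A$ by zero beyond $\pi$ and set
\begin{equation}\label{Lh}
\Lambda=4\pi A^{*4}(2\pi),\qquad L_h=\frac{h^{7/2}\ee^{2\pi\rho/h}}{\Lambda\sqrt\rho}.
\end{equation}
Section IV shows that these are well defined and that $\Lambda>0$.

Fix charges $q_1,\dots,q_N\in\{\pm1\}$. For centers $a=(a_1,\dots,a_N)$ with minimal distance $d$ (with $d=\infty$ if $N=1$), put
\[
U_a=\prod_jU^{q_j}(x-a_j),\qquad F_j(a)=\sum_{i\ne j}q_iq_j\frac{a_j-a_i}{|a_j-a_i|^2}.
\]
A superscript $q_j=-1$ means complex conjugation. For a pair $y=(\varphi,v)$ of lattice functions, with $\varphi$ real and $v$ complex, let
\[
\|y\|^2=\sumh\big(|\nabla_h\varphi|^2+|\nabla_hv|^2+|v|^2\big),\qquad
|y|_\infty=\sup\big(|\nabla_h\varphi|+|\nabla_hv|+|v|\big).
\]
In two dimensions, finitely supported pairs are dense for this seminorm.

A \emph{$\delta$-vortex state at $a$} is a solution of $E'(u)=0$ of the form $u=\ee^{\ii\varphi}(U_a+v)$ with $\|y\|<\infty$ and $|y|_\infty\le\delta$. Its Morse index is that of the second variation of $E$ on the variations $\ii u\varphi'+v'$ with $\|(\varphi',v')\|<\infty$. It is \emph{nondegenerate} if the kernel of this form is $\R\,\ii u$.

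\begin{theorem}\label{main}
Fix the charges and $0<\epsilon<1$. There are $\delta,h_0,d_0>0$ such that the following hold for $h<h_0$ and $d\ge d_0$. Components are indexed by $j\le N$ and $l=1,2$.
\begin{enumerate}
\item[(i)] If there is a $\delta$-vortex state at $a$, then $L_h|F_{j,l}(a)|\le1+\epsilon+\epsilon L_h/d$ for all $j,l$.
\item[(ii)] Suppose that $d\ge\epsilon L_h$ and $L_h|F_{j,l}(a)|\le1-\epsilon$ for all $j,l$. Let $b$ satisfy
\begin{equation}\label{balance}
|b_{j,l}-a_{j,l}|\le h,\qquad \sin(2\pi b_{j,l}/h)=-L_hF_{j,l}(a).
\end{equation}
Then there is a nondegenerate $\epsilon h$-vortex state at $b$. Its Morse index is the number of $(j,l)$ with $\cos(2\pi b_{j,l}/h)>0$.
\item[(iii)] The states $u_*$ of index zero in (ii) are nonlinearly stable. Given $\epsilon'>0$, every solution of \eqref{dnls} with $u(0)-u_*$ small enough in $\ell^2$ is global and satisfies $u(t)=\ee^{\ii\varphi(t)}(u_*+v(t))$ with $\|(\varphi(t),v(t))\|<\epsilon'$ for all $t\in\R$.
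\end{enumerate}
\end{theorem}

Consider a pair of either type, with separation vector $s$ in lattice units and $h|s|\ge d_0$. Parts (i) and (ii) are then complementary. Up to a factor $1+o(1)$, stationary pairs exist exactly when
\begin{equation}\label{sep}
\frac{|s|^2}{\max(|s_1|,|s_2|)}\ \ge\ \frac{1}{\Lambda\sqrt\rho}\Big(\frac2C\Big)^{5/4}\ee^{\pi\rho\sqrt{2C}}.
\end{equation}
For $s=(2c,0)$, inverting \eqref{sep} locates the threshold $C_t$ between existence and nonexistence as $c\to\infty$:
\begin{equation}\label{Ct}
\pi\rho\sqrt{2C_t}=\log c+\frac52\log\log c+\log\frac{2\Lambda}{(2\pi)^{5/2}\rho^2}+o(1).
\end{equation}
Modulo $h$, four solutions of \eqref{balance} have both cores on the lattice axis. Their indices are $4,3,3,2$. This matches the spectra reported in~\cite{BCK} for the 2VS, the two 1VSs and the 0VS, if a negative-energy pair of eigenvalues is counted twice and a real pair once. The stable pair is a different state, with both cores halfway between two rows.

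The second result covers all couplings outside a finite set.

\begin{theorem}\label{allC}
For all but finitely many $C>0$ there is a nondegenerate stationary solution $S=\ee^{\ii\varphi}(U+v)$ with $\|(\varphi,v)\|<\infty$ and $S(0)=0$. For these $C$, any charges, and any lattice points $a_1,\dots,a_N$ with $d$ large enough, there is a stationary solution
\[
u=\ee^{\ii\varphi_a}\Big(\prod_jS^{q_j}(x-a_j)+v_a\Big),\qquad \|(\varphi_a,v_a)\|\to0\quad(d\to\infty).
\]
\end{theorem}

\section{Vortex Solutions}

Our building block is a function on $\R^2$ all of whose translates nearly solve the lattice equation. It is constructed in Section IV.

\begin{proposition}\label{block}
For small $h$ there is a smooth $V:\R^2\to\mathbb C$ such that, with $R=-\Delta_hV-\NN(V)$ and for each fixed $M$,
\begin{gather}
\|\jp x^{1/2}(V-U)\|_{H^M}+\|\jp x^{3/2}\nabla(V-U)\|_{H^M}+\|\jp x^{3/2}(|V|^2-|U|^2)\|_{H^M}\lesssim h^2,\label{Va}\\
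\|\jp x^{3/2}R\|_{H^M}\lesssim\ee^{-5\pi\rho/4h},\label{Vb}\\
\Pi_l(b):=-\sumh(R\cdot\partial_lV)(x-b)=-\frac{2\pi}{L_h}\big(\sin(2\pi b_l/h)+o(1)\big).\label{Vc}
\end{gather}
The error in \eqref{Vc} tends to zero in $C^1$ as a function of $b/h\in\R^2$.
\end{proposition}

\subsection{Reduction to the Vortex Positions}

Fix a base configuration $a^0$ and let $|a-a^0|\le1/10$. Set
\[
V_j=V^{q_j}(x-a_j),\quad R_j=R^{q_j}(x-a_j),\quad \Psi_a=\prod_jV_j,\quad r_j=\jp{x-a_j},\quad r=\min_jr_j.
\]
Then $r_ir_j\gtrsim r(r+d)$ for $i\ne j$. From now on $o(1)$ refers to $h\to0$ and $d\to\infty$.

By \eqref{Va}, $\nabla V_j=O(r_j^{-1})$. Higher derivatives of $V_j$ are $O(r_j^{-3/2})$, and so are $1-|V_j|^2$ and its derivatives. With $\theta_j=q_j\arg(x-a_j)$ we have, for $|x-a_j|\ge1$,
\begin{equation}\label{far}
\nabla V_j=\ii V_j\nabla\theta_j+O(r_j^{-3/2}).
\end{equation}
The same holds for difference quotients. By Sobolev embedding, \eqref{Vb} also bounds weighted $\ell^2$ norms on every translate of the lattice.

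The first variation of $E(\ee^{\ii\varphi}(\Psi_a+v))$ at $y=0$ is
\[
\ell_a(y)=\sumh\big(E'(\Psi_a)\cdot v+J(\Psi_a)\cdot\nabla_h\varphi\big),\qquad J(u)=u\wedge\nabla_hu,
\]
for finitely supported $y$.

\begin{lemma}\label{force}
Let $\eta=\ee^{-5\pi\rho/4h}+d^{-1}\sqrt{\log d}$. The functional $\ell_a$ and its first two derivatives in $a$ have norm $O(\eta)$. Moreover,
\begin{equation}\label{G}
\mathcal F_{j,l}(a):=\sumh E'(\Psi_a)\cdot\partial_{a_{j,l}}\Psi_a=\Pi_l(a_j)-2\pi F_{j,l}(a)+o(1/d),
\end{equation}
and the gradient of $\mathcal F_{j,l}(a)-\Pi_l(a_j)$ is $O(1/d)$.
\end{lemma}

\begin{proof}
Let $\Gamma_{ij}=\sum_{l,\pm}(\nabla^\pm_lV_i)(\nabla^\pm_lV_j)$, with forward and backward difference quotients and complex products. The product rule gives
\begin{align}
E'(\Psi_a)&=\sum_jR_j\prod_{i\ne j}V_i-\sum_{i<j}\Gamma_{ij}\prod_{k\ne i,j}V_k+O\big(r^{-3/2}(r+d)^{-3/2}\big),\label{prod1}\\
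J(\Psi_a)&=\sum_jJ(V_j)+O\big(r^{-1}(r+d)^{-1}\big).\label{prod2}
\end{align}
For \eqref{prod2}, expand the product of the factors $\overline{V_j(x)}V_j(x')$, where $x'$ is a neighbor of $x$. Each factor is $1+O(1/r_j)$ and has imaginary part $O(h/r_j)$.

The $\ell^2$ norm of $r^{-1}(r+d)^{-1}$ is $O(\eta)$. To bound $\ell_a$ it therefore remains to treat
\[
\sumh J(V_j)\cdot\nabla_h\varphi=\sumh\varphi\,V_j\wedge R_j.
\]
If $\varphi$ is a radial cutoff at scale $T$ about $a_j$, the left side is $O(T^{-1/2})$ by \eqref{far}. Hence $\sumh V_j\wedge R_j=0$, and we may subtract from $\varphi$ its mean $\bar\varphi$ near $a_j$. Hardy's inequality $\sumh r_j^{-3}|\varphi-\bar\varphi|^2\lesssim\|y\|^2$ and \eqref{Vb} now give the bound. Derivatives in $a$ obey the same estimates and preserve the zero sum.

Next pair \eqref{prod1} with $\partial_{a_{j,l}}\Psi_a=O(1/r_j)$. The term with $R_j$ gives $\Pi_l(a_j)+o(1/d)$. The other $R_i$ give $O(\eta/d)$, and the remainder gives $O(d^{-3/2})$.

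By \eqref{far}, the leading part of each $\Gamma$ term is parallel to $\Psi_a$, while that of $\partial_a\Psi_a$ is parallel to $\ii\Psi_a$. Their scalar product is thus $O(r^{-5/2}(r+d)^{-1})$, and the region $r>T$ contributes $O(T^{-1/2}/d)$. In the region $r\le T$, only the terms $\Gamma_{ij}$ near $a_j$ contribute at order $1/d$. Put $p=\sum_{i\ne j}\nabla\theta_i(a_j)$. Passing from sums to integrals and then letting $T\to\infty$, we obtain, up to $o(1/d)$,
\[
2\sum_mp_m\int\partial_mU^{q_j}\wedge\partial_lU^{q_j}=2\pi q_j(-p_2,p_1)_l=-2\pi F_{j,l}.
\]
Here we used $\int\partial_1U\wedge\partial_2U=\pi$. This proves \eqref{G}.

One more derivative in $a$ makes each $\Gamma$ term of the pairing $O(r^{-5/2}(r+d)^{-1})$, without any cancellation. The other errors keep their bounds. This proves the last claim.
\end{proof}

The energy density of $\ee^{\ii\varphi}w$ is a smooth function of $(w,\nabla_hw,\nabla_h\varphi)$, uniformly in $h$. Indeed, its kinetic part on an edge $(x,x')$ is
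\[
\tfrac12\big|\nabla_hw+h^{-1}(\ee^{\ii h\nabla_h\varphi}-1)w(x')\big|^2.
\]
So the energy relative to $\Psi_a$ extends smoothly from finitely supported $y$ to $\|y\|<\infty$. It equals $\ell_a(y)$ plus an absolutely convergent sum $\mathcal Q(a,y)$ of Taylor remainders.

We can write $\Psi_a=\ee^{\ii\alpha}(\Psi_{a^0}+z)$, smoothly in $a$, with $\alpha=O(1/r)$ and $\nabla_h\alpha,z=O(r^{-3/2})$. Thus $\ee^{\ii\varphi}(\Psi_a+v)$ has a finite energy relative to $\Psi_{a^0}$, namely
\begin{equation}\label{J}
\JJ(a,y)=\JJ(a,0)+\ell_a(y)+\mathcal Q(a,y),\qquad\partial_a\JJ(a,0)=\mathcal F(a).
\end{equation}
For $|y|_\infty\le1$, the function $\mathcal Q$ and its $a$-derivatives are $O(\|y\|^2)$, and their first $y$-derivatives are $O(\|y\|)$. By density, all first derivatives of $\JJ$ vanish at a stationary solution.

The variables $(a,y)$ are redundant, so we impose constraints. Call the squares of side $2$ centered at the $a_j^0$ the cores, and let $\Omega$ be their complement. Fix a linear operator that extends lattice functions from $\Omega$ into the cores, by reflecting across the boundary and cutting off to a local mean. We choose it to reproduce constants and to give functions that are constant on $|x-a_j^0|\le1/4$. It is bounded, uniformly in $h$, for the local $\ell^2$ norm of a function and for the local $\ell^2$ and $\ell^\infty$ norms of its gradient. Let $\zeta_j\ge0$ be a fixed radial bump about $a_j^0$, supported in that disc. Define
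\[
\YY=\Big\{y:\ \|y\|<\infty,\quad v\wedge U_{a^0}=0\text{ on }\Omega,\quad \varphi\text{ is the extension of }\varphi|_\Omega,\quad \sumh\zeta_jv=0\text{ for all }j\Big\}.
\]

\begin{lemma}\label{chart}
Let $\delta$, $h$ and $1/d$ be small. Let $u=\ee^{\ii\varphi_0}(U_{a^0}+v_0)$ with $\|y_0\|<\infty$ and $|y_0|_\infty\le\delta$. Then $u=\ee^{\ii\varphi}(\Psi_a+v)$ with $y\in\YY$ and $|a-a^0|+|y|_\infty\lesssim\delta+h^2$. These coordinates are locally unique and depend smoothly on $\ell^2$ changes of $u$. Every variation $\ii u\varphi'+v'$ of finite norm comes from a unique variation of $(a,y)$.
\end{lemma}

\begin{proof}
On $\Omega$ the modulus of $U_{a^0}$ is bounded below. For $a$ near $a^0$ we can therefore solve $u=\ee^{\ii\varphi}(\Psi_a+\beta U_{a^0})$ pointwise there, with $\beta$ and $\varphi-\varphi_0$ real and small. Extend $\varphi$ and put $v=\ee^{-\ii\varphi}u-\Psi_a$. Then $\|y\|<\infty$ and $|y|_\infty\lesssim\delta+h^2+|a-a^0|$.

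The map $a\mapsto(\sumh\zeta_jv)_j$ is $O(\delta+h^2)$ at $a^0$. Since $\int\zeta_jU(x-a_j^0)\,dx=0$, its derivative is close to $-(\sumh\zeta_j\partial_a\Psi_a)_j$. This matrix is nearly block diagonal, and each block is close to a fixed positive multiple of an orthogonal matrix. The inverse function theorem determines $a$. The linearized construction proves the last statement.
\end{proof}

\begin{lemma}\label{coercive}
If $h$, $1/d$, $|a-a^0|$ and $|y|_\infty$ are small, then $\partial_y^2\JJ(a,y)[y',y']\gtrsim\|y'\|^2$ for $y'\in\YY$.
\end{lemma}

\begin{proof}
Because the density is uniformly smooth, it suffices to treat the Hessian at $w=U_{a^0}$. With $+$ marking the value at the far end of an edge, this is
\[
Q(y)=\sumh\Big(|\nabla_hv+\ii w^+\nabla_h\varphi|^2+2\nabla_hw\cdot(\ii v^+\nabla_h\varphi)-(1-|w|^2)|v|^2+2(w\cdot v)^2\Big)+O(h)\|y\|^2.
\]
On $\Omega$ we have $v=\beta w$ with $\beta$ real. Hence, for a fixed large $T$, the density in $r\ge T$ controls $|\nabla_h\varphi|^2+|\nabla_hv|^2+|v|^2$.

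Suppose that $\|y\|=1$ and $\limsup Q(y)\le0$ along a sequence with $h\to0$ and $d\to\infty$. Center at $a_j^0$, remove constant phases, and conjugate if $q_j=-1$. A subsequence of the interpolants converges weakly in $H^1_{\rm loc}$ to some $(\varphi^j,v^j)$ with $\nabla\varphi^j\in L^2$ and $v^j\in H^1$. Let $Q_\infty$ be the continuum form of $Q$ at $U$. Lower semicontinuity gives $\sum_jQ_\infty(\varphi^j,v^j)\le0$.

For compactly supported pairs, $Q_\infty(\varphi,v)=\mathcal B(\ii\varphi U+v)$. By density $Q_\infty\ge0$, so each $\xi=\ii\varphi^jU+v^j$ solves $\mathcal L\xi=0$. The component of $\xi$ of the form $\ii g(|x|)\ee^{\ii\theta}$, with $g$ real, decouples and is regular at the origin. It therefore equals $\ii\lambda U$ for a constant $\lambda$. By Poincar\'e's inequality on circles, $\xi-\ii\lambda U\in X$. By \eqref{DFK} this is a combination of $\partial_1U$ and $\partial_2U$, and the constraint involving $\zeta_j$ makes it zero.

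The constraint on $\Omega$ now gives $\varphi^j=\lambda$ there, and the extension gives $\varphi^j=\lambda$ everywhere. Thus $v^j=0$, and $v\to0$ in $\ell^2(r\le T)$. It follows that the norm of $y$ in $r\ge T$ and the $\ell^2$ norm of $\nabla_hv+\ii w^+\nabla_h\varphi$ both tend to zero. Since $v=\beta w$ on $\Omega$, we get $\nabla_h\varphi\to0$ on $\Omega$, and then in the cores by the extension bound. Hence $\nabla_hv\to0$ as well, contradicting $\|y\|=1$.
\end{proof}

\subsection{Existence of Stationary Solutions}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
Take the given centers as $a^0$, and write the state as $(a,y)$ by Lemma~\ref{chart}. Since $\partial_y\JJ=0$, Lemma~\ref{coercive} on the segment from $0$ to $y$ gives $\|y\|^2\lesssim|\ell_a(y)|$. Thus $\|y\|\lesssim\eta$. Since $\partial_a\JJ=0$, equation \eqref{J} gives
\[
|\mathcal F(a)|\lesssim\eta^2=o(1/L_h)+o(1/d).
\]
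Inserting \eqref{G} and \eqref{Vc}, we find
\[
\sin(2\pi a_{j,l}/h)+L_hF_{j,l}(a)=o(1)+o(L_h/d).
\]
Finally, $F(a)=F(a^0)+O(d^{-2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Take $a^0=b$ and let $a'=b+ht/2\pi$ with $|t|\le1$. Now $\eta$ is exponentially small, and $\eta^2=o(1/L_h)$. Since $|y|_\infty\lesssim\|y\|/h$, the function $\JJ(a',\cdot)$ is uniformly convex on the ball $\|y\|\le h^2$ of $\YY$, modulo constant phases. Its minimizer $y(a')$ has norm $O(\eta)$ and is therefore interior. Differentiating $\partial_y\JJ=0$ gives $\|\partial_{a'}y\|\lesssim\eta$.

By \eqref{J}, the gradient of $\JJ(a',y(a'))$ differs from $\mathcal F(a')$ by $O(\eta^2)$ in $C^1$. Multiply this gradient by $L_h/2\pi$. By Lemma~\ref{force}, \eqref{Vc} and \eqref{balance}, its components become
\[
\sin(2\pi b_{j,l}/h)-\sin(2\pi b_{j,l}/h+t_{j,l})+o(1),
\]
with the error small in $C^1$ as a function of $t$. We have $|\cos(2\pi b_{j,l}/h)|\ge\sqrt\epsilon$. So there is a locally unique zero $t=o(1)$, which is nondegenerate and has the stated index.

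By Lemma~\ref{chart}, this critical point solves $E'(u)=0$. By Lemma~\ref{coercive}, the full Hessian has the same index and no kernel other than the constant phase. Since $|a'-b|=o(h)$, \eqref{Va} shows that $u$ is an $\epsilon h$-vortex state at $b$.
\end{proof}

If $N=1$ and $b=0$, choose the extension operator to commute with $x\mapsto-x$. Local uniqueness then forces $a'=0$ and $v$ odd. Hence $u(0)=0$, which gives the solution $S$ of Theorem~\ref{allC} for all large $C$.

\subsection{Nonlinear Stability}

\begin{proof}[Proof of Theorem~\ref{main}(iii)]
Equation \eqref{dnls} is locally well posed in $u_*+\ell^2$, and it cannot blow up while $u$ stays bounded in $\ell^\infty$. As long as $u(t)$ lies in the range of Lemma~\ref{chart}, it has differentiable coordinates $(a(t),y(t))$. Since $u_t=-\ii E'(u)\in\ell^2$,
\[
\frac{d}{dt}\JJ(a,y)=\sumh E'(u)\cdot u_t=0.
\]
At a state of index zero, the Hessian of $\JJ$ is coercive on $\R^{2N}\times\YY$ modulo constant phases. Conservation of $\JJ$ therefore traps $(a(t),y(t))$ in an arbitrarily small neighborhood of that state, for all time.
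\end{proof}

\subsection{Continuation from the Anti-Continuum Limit}\label{sec:AC}

\begin{proof}[Proof of Theorem~\ref{allC}]
We work on $\Z^2$, with $\nabla$ the difference along an edge. Write $u=(1+\beta)\ee^{\ii(\theta+\varphi)}$ for $x\ne0$, and $u(0)=z$. Let $\mathcal H$ be the Hilbert space of $y=(\varphi,\beta,z)$ with $\nabla\varphi,\beta\in\ell^2$, modulo the phase symmetry. To be specific, normalize $\varphi$ to have mean zero on the four neighbors of the origin.

Up to a constant, the relative energy is $\frac C2\mathcal K+\mathcal W$, where $\mathcal W=\frac14\sum(1-|u|^2)^2$. An edge not touching the origin contributes to $\mathcal K$ the amount
\begin{equation}\label{edge}
\tfrac12(\nabla\beta)^2+P\,\mathrm{Rem}+\sin(\nabla\theta)\nabla\varphi+(P-1)\big(1-\cos\nabla\theta+\sin(\nabla\theta)\nabla\varphi\big).
\end{equation}
Here $P=(1+\beta)(1+\beta^+)$, and $\mathrm{Rem}$ is $1-\cos(\nabla\theta+\nabla\varphi)$ minus its first-order Taylor polynomial in $\nabla\varphi$. The divergence of $\sin\nabla\theta$ is $O(|x|^{-3})$ and has sum zero by symmetry. So the third term defines a bounded linear functional, and the energy is analytic on $\mathcal H$. For $C>0$ its Hessian is a compact perturbation of a coercive form.

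\emph{Step 1: a symmetric vortex.} Consider $u$ equivariant under the symmetries of the square, so that $z=0$. Require $-1\le\beta\le0$ and $0\le\theta+\varphi\le\pi/4$ in the octant $0\le\theta\le\pi/4$. Every edge lies in a closed octant, so $\mathrm{Rem}\ge(\nabla\varphi)^2/4$. Since $\nabla\varphi$ is bounded,
\[
(\nabla\varphi)^2\lesssim P\,\mathrm{Rem}+\beta^2+(\beta^+)^2.
\]
Thus the nonnegative terms of the energy control $\|y\|^2$. The sum of the last term in \eqref{edge} is weakly continuous, and it is $o(\|y\|^2)$ for large $\|y\|$, because $\nabla\theta\to0$ at infinity. Hence there is a minimizer $S_C$.

At each site the sum of the neighboring values lies in the allowed cone and has modulus at most $4$. So the energy, as a function of that one value, attains its unconstrained minimum within the allowed set. Therefore $S_C$ is stationary. The function $p=\operatorname{Re}S_C$ is nonnegative for $x_1\ge0$, and the strong maximum principle makes it positive for $x_1>0$.

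\emph{Step 2: an analytic branch.} For finitely supported equivariant $\xi$, summation by parts using the equation for $p$ gives
\[
E(S_C+\xi)-E(S_C)=C\sum_{\text{edges in }x_1>0}pp^+\Big|\nabla\frac{\operatorname{Re}\xi}{p}\Big|^2+\frac14\sum\big(|S_C+\xi|^2-|S_C|^2\big)^2,
\]
where $E=\frac C2\mathcal K+\mathcal W$. By density and Fatou's lemma, the left side dominates the right for all equivariant configurations. The first sum vanishes only if $\xi$ is a real multiple of $S_C$. It follows that $S_C$ is the unique minimizer. Expanding to second order shows that its equivariant Hessian has no kernel, so this Hessian is invertible.

If $C_n\to C>0$, then $S_{C_n}$ is a minimizing sequence at $C$ and converges weakly to $S_C$. The sums of the nonnegative terms converge, so their tails are uniformly small and the convergence is strong. The implicit function theorem now shows that $S_C$ is analytic in $C>0$.

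As $C\to0$, the minimizers of $\mathcal K+2\mathcal W/C$ stay bounded and $\beta\to0$. They converge to the constrained minimizer of the uniformly convex function $\mathcal K(\varphi,0,0)$. Divide the equation for $\varphi$ by $C$. The resulting system is analytic at $C=0$, and its linearization there, on all of $\mathcal H$, is block triangular. The diagonal blocks are a Laplacian with edge weights at least $\cos(\pi/4)$, the constant $2$ for $\beta$, and the constant $-1$ for $z$. So it is invertible.

The linearizations along the branch thus form an analytic family of Fredholm operators on $[0,\infty)$, invertible at $0$. By the analytic Fredholm theorem, $S_C$ is degenerate for only finitely many $C$ in each bounded interval. Large $C$ was treated in Section III B.

\emph{Step 3: gluing.} Fix $C$ and a nondegenerate $S$. Approximate $S$ within $\delta$ in norm by a configuration equal to $\ee^{\ii\theta}$ outside a finite set. Form the product of its translates and conjugates. By the product rules behind \eqref{prod1} and \eqref{prod2}, the first variation at this product has norm $O(\delta)+o(1)$ as $d\to\infty$.

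Use polar coordinates outside fixed finite neighborhoods of the $a_j$. Inside each, use Cartesian coordinates relative to the phase at one adjacent site. Modulo constant phases, the Hessian has a uniformly bounded inverse for $\delta$ small and $d\ge d(\delta)$. Otherwise there would be unit vectors whose images tend to zero. Their weak limits about each center would lie in the kernel at $S$, and so vanish. Coercivity of the density away from the centers then gives a contradiction.

Third derivatives are uniformly bounded. The inverse function theorem yields a solution within $O(\delta)+o(1)$ of the product, and $\delta$ is arbitrary.
\end{proof}

\section{The Continuum Equation}

We now prove Proposition~\ref{block}. Functions are regarded as $\R^2$-valued, and $\hat u(k)=\int u\,\ee^{-\ii k\cdot x}dx$. We write $\nu=k/|k|$ and denote by $m(D)$ the Fourier multiplier with symbol $m$.

\subsection{The Vortex Profile}

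\begin{lemma}\label{profile}
The number $\rho$ is finite and positive. As $|k|\to\infty$,
\begin{equation}\label{Uhat}
\hat U(k)=-\ii\nu\,e(k)(1+o(1)),\qquad e(k):=4\pi^{3/2}\rho^{1/2}|k|^{-1/2}\ee^{-\rho|k|}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Complete monotonicity.} Regard $g=f/r$, $z=f'$ and $w=1-f^2$ as functions of $t=r^2$, and let $T=-d/dt$. The profile equation and its derivative give
\[
Tw=gz,\qquad Tg(t)=\frac14\int_0^1s\,(wg)(st)\,ds,\qquad(-\Delta+2-3w)z=4Tg.
\]
The functions $g,z,w,Tg$ are positive. In particular $z$ is a positive supersolution, so $-\Delta+2-3w\ge0$ as a quadratic form on $H^1(\R^2)$.

Let $n\ge1$. Suppose that $T^jw,T^jz\ge0$ for $j<n$ and $T^jg\ge0$ for $j\le n$. The first identity gives $T^nw\ge0$, and the second then gives $T^{n+1}g\ge0$. By the third, $Z=r^nT^nz$ satisfies
\[
\Big(-\Delta+\frac{n^2}{r^2}+2-3w\Big)Z=r^n\Big(3\sum_{j\ge1}\binom njT^jw\,T^{n-j}z+4T^{n+1}g\Big)\ge0.
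\]
Testing with the negative part of $Z$ shows that $Z\ge0$. So $g$ is completely monotone, and Bernstein's theorem gives
\[
g(t)=\int_0^\infty\ee^{-\lambda t}\,d\mu(\lambda)
\]
for a finite positive measure $\mu$ on $(0,\infty)$. Let $-\rho^2$ be the abscissa of convergence. If it is finite, it is a singularity of $g$ by Landau's theorem. Thus $0<\rho\le\infty$, and $f$ is analytic where $\operatorname{Re}r^2>-\rho^2$.

\emph{The singularity.} On $(0,\rho)$ the function $G(s)=-\ii f(\ii s)=s\,g(-s^2)$ is positive and increasing, and
\[
G''+G'/s-G/s^2=G+G^3.
\]
It tends to infinity at $\rho$. This is clear if $\rho=\infty$, and otherwise a bounded solution would continue analytically past $\rho$. Put $Y=1/G$, $P=G'/G^2$ and $d\tau=G\,ds$. Then
\[
Y_\tau=-PY,\qquad P_\tau=1-2P^2-PY/s+(1+s^{-2})Y^2,\qquad s_\tau=Y.
\]
Here $P$ is positive and bounded, so $Y\to0$ forces $\tau\to\infty$. Then $P\to1/\sqrt2$, $Y$ decays exponentially, and $\rho<\infty$.

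The orbit tends to an equilibrium of an analytic vector field. It therefore extends to $|\operatorname{Im}\tau|\le10$ for large $\operatorname{Re}\tau$, with the same limit. In that half-strip, $\rho-s=\sqrt2Y(1+o(1))$ and $\partial_\tau\log(\rho-s)\to-1/\sqrt2$. So $s$ covers a slit neighborhood of $\rho$. Consequently
\[
f(r)=\frac{\sqrt2+o(1)}{r-\ii\rho}\qquad(r\to\ii\rho)
\]
in a disc about $\ii\rho$ slit vertically upward.

\emph{The transform.} For $k\ne0$,
\[
\hat U(k)=-\pi\ii\nu\int f(r)H_1^{(1)}(|k|r)\,r\,dr,
\]
where the contour comes in along $\arg r=7\pi/8$ and leaves along $\arg r=\pi/8$. For each profile $r\ee^{-\lambda r^2}$ this is the usual Hankel transform, and we integrate that identity against $\mu$.

Push the contour above the line $\operatorname{Im}r=\rho$, except for a loop of radius $1/|k|$ under $\ii\rho$ with two short rising segments attached. This is possible because $\operatorname{Re}r^2>-\rho^2$ at every other point of the strip $0\le\operatorname{Im}r\le\rho$. The rest of the contour is exponentially smaller than the loop, and the $o(1)$ term gives a relative error $o(1)$. The pole contributes $-4\sqrt2\,\pi\ii\rho\,\nu K_1(\rho|k|)$. The asymptotics of the Bessel function $K_1$ give \eqref{Uhat}.
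\end{proof}

\subsection{A Band-Limited Vortex}

The symbol of $-\Delta_h$ is $h^{-2}\sigma(hk)$, where $\sigma(\kappa)=4\sin^2(\kappa_1/2)+4\sin^2(\kappa_2/2)$. Fix a smooth radial function $0\le\chi\le1$, equal to $1$ for $|\kappa|\le3\pi/2$ and to $0$ for $|\kappa|\ge7\pi/4$. Put $m=\chi|\kappa|^2/\sigma$. We define $V$ by the translation-invariant equation
\begin{equation}\label{Veq}
-\Delta V=m(hD)\NN(V).
\end{equation}
A solution satisfying \eqref{Va} has spectrum in $h|k|\le7\pi/4$, and its residual is
\begin{equation}\label{R}
R=-(1-\chi(hD))\NN(V).
\end{equation}

\begin{proof}[Construction of $V$ and proof of \eqref{Va}]
We work with functions equivariant under the symmetries of the square. Their angular modes $\ee^{\ii n\theta}$ have $n\equiv1\pmod4$ and real coefficients. The mode $n=1$ is parallel to $U$, and all others have $|n|\ge3$. So on large circles
\[
\oint|\nabla\xi|^2+(U\cdot\xi)^2\ge9r^{-2}\oint|\xi|^2.
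\]
Since $1-f^2\sim r^{-2}$, there is a fixed $T$ such that
\begin{equation}\label{hardy}
\|\xi\|_X^2\lesssim\mathcal B(\xi)-\frac94\int\jp x^{-2}|\xi|^2+K\int_{|x|<T}|\xi|^2.
\end{equation}
No nonzero combination of $\partial_1U$ and $\partial_2U$ is equivariant. Hence \eqref{DFK}, \eqref{hardy} and compactness make $\mathcal B$ coercive on the equivariant part of $X$.

For $\varpi=\min(\jp x,T')^{3/2}$ we have
\[
\mathcal B(\varpi\xi)=\langle\mathcal L\xi,\varpi^2\xi\rangle+\int|\nabla\varpi|^2|\xi|^2.
\]
Apply \eqref{hardy} to $\varpi\xi$ and let $T'\to\infty$. This shows that $\mathcal L^{-1}$ is bounded from $\jp x^{-3/2}X^*$ to $\jp x^{-3/2}X$.

With $V=U+B$, equation \eqref{Veq} reads
\begin{equation}\label{Beq}
\mathcal LB=\operatorname{div}\big[(1-m(hD))\nabla U\big]+(m(hD)-1)\big(\NN(V)-\NN(U)\big)-|B|^2U-2(U\cdot B)B-|B|^2B.
\end{equation}
We estimate the terms in turn. Let $L^2_w=\jp x^{-3/2}L^2$, whose Fourier transform is $H^{3/2}\supset W^{2,4/3}$.

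For $|\alpha|\le2$ we have $|\partial^\alpha(m(hk)-1)|\lesssim h^2|k|^{2-|\alpha|}$. Since $U$ is a symbol of order zero, $|\partial^\alpha\hat U|\lesssim|k|^{-2-|\alpha|}$, with rapid decay at infinity. So the first bracket in \eqref{Beq} is $O(h^2)$ in $L^2_w$, as is each of its derivatives.

Next, $m(hD)-1=h\operatorname{div}\tilde m(hD)$ with $\tilde m=-\ii\kappa(m-1)/|\kappa|^2$. The symbols $m(hk)$ and $\tilde m(hk)$ are bounded in $W^{2,4/3}$ on unit discs, uniformly in $h$ and in the disc. They are therefore bounded multipliers of $H^{3/2}$.

Finally, the embedding $\dot W^{1,1}\subset L^2$ applied to $|\xi|^2/\jp x$ gives $\|\jp x^{-1/2}\xi\|_4\lesssim\|\xi\|_X$. By H\"older's inequality, the last three terms of \eqref{Beq} are bounded quadratic and cubic maps from $\jp x^{-3/2}X$ to $\jp x^{-3/2}X^*$. Likewise
\[
\NN(V)-\NN(U)=(1-f^2)B-(2U\cdot B+|B|^2)V
\]
is a Lipschitz function of $B$ into $L^2_w$ on bounded sets. For its cubic term we use $\jp x^{1/2}B\in H^1\subset L^6$.

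The contraction principle gives a solution with $\|\jp x^{3/2}B\|_X\lesssim h^2$. Equation \eqref{Veq} then bounds $\Delta B$ by $Kh^2$ in $L^2_w$. Differentiating it repeatedly gives \eqref{Va}.
\end{proof}

\subsection{High Frequencies}

We must follow $\hat V$ up to $|k|\sim1/h$, where it is exponentially small. Put $e_\alpha(k)=\jp k^{\alpha-1/2}\ee^{-\rho|k|}$. Write $u\prec G$ if, for every $n\in\Z^2$, the $L^2$ norm of $\hat u$ on the unit square centered at $n$ is at most $G(n)$.

Fix an even $\vartheta\in C_c^\infty((-1,1)^2)$ whose integer translates sum to one. The function $U^\flat=\vartheta(D)U$ is bounded and carries the singularity of $\hat U$ at the origin. For $\alpha,\beta\ge0$,
\begin{equation}\label{rules}
u\prec e_\alpha,\ \ v\prec e_\beta\quad\Longrightarrow\quad|\widehat{uv}|\lesssim e_{\alpha+\beta+1},\qquad U^\flat u\prec Ke_\alpha.
\end{equation}
The second bound follows from Plancherel's theorem. By Cauchy--Schwarz, the first reduces to $e_\alpha*e_\beta\lesssim e_{\alpha+\beta+1}$, where $*$ is convolution on $\R^2$. By symmetry it is enough to integrate over $|k-p|\ge|k|/2$. If $p$ has length $s$ and makes an angle $\phi$ with $k$, then
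\[
|p|+|k-p|-|k|\ge\tfrac12s(1-\cos\phi)+(s-|k|)_+.
\]
The integral over the circle $|p|=s$ gives $O(s^{1/2})$, which cancels $\jp p^{-1/2}$. The integral in $s$ gives $\jp k^{\alpha+\beta+1}$, as required.

For $p=tk+\xi\nu^\perp$ with $0<t<1$, the excess $|p|+|k-p|-|k|$ is $\xi^2/(2t(1-t)|k|)$ to leading order. Laplace's method, with the preceding bound for domination, gives as $|k|\to\infty$
\begin{equation}\label{laplace}
\int G_1\Big(\frac p{|k|}\Big)G_2\Big(\frac{k-p}{|k|}\Big)e(p)e(k-p)\frac{dp}{(2\pi)^2}
=\sqrt2\,|k|e(k)\Big(\int_0^1G_1(t\nu)G_2((1-t)\nu)\,dt+o(1)\Big).
\end{equation}
This holds uniformly for families $G_1,G_2$ with a common polynomial bound that are locally equicontinuous away from the origin. So at high frequency, products become convolutions along rays.

This leads to the equation
\begin{equation}\label{Achi}
|\kappa|^2A_\chi=2m\,A_\chi^{*3},\qquad A_\chi=1+O(|\kappa|^2),
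\end{equation}
with convolution taken along each ray. On a short interval, \eqref{Achi} is a contraction for the norm $\sup|A_\chi-1|/|\kappa|^2$, since its linear part has norm $\frac12+o(1)$. Once $A_\chi$ is known on $[0,\kappa_0]$, the equation on $[\kappa_0,2\kappa_0]$ is a linear Volterra equation with nonnegative data. Hence there is a unique continuous solution. It is positive where $\chi>0$ and vanishes elsewhere. Along the axes it agrees with the solution $A$ of \eqref{inner} on $[0,\pi]$. In particular, $\Lambda>0$.

\begin{lemma}\label{high}
Let $W=U^\flat+W^\sharp$, where $\widehat{W^\sharp}=A_\chi(hk)(1-\vartheta)\hat U$. Then $V-W\prec o(1)\,e_0$ as $h\to0$.
\end{lemma}

\begin{proof}
All unknowns below have spectrum in $h|k|\le7\pi/4$. We use the weight
\[
\mathsf w(k)=(h\jp k)^{3/2}\ee^{Mh|k|}e_0(k).
\]
For fixed $M$ and $h|k|\le2\pi$, it is comparable to $h^{3/2}e_{3/2}$ and is $O(e_0)$.

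Let $\mathsf P$ be the Fourier projection on the unit squares with $|n|>n_0$, and let $Y_0=(1-\mathsf P)(V-W)$. Since $W-U\prec Kh^2e_2$, \eqref{Va} gives $Y_0\prec K_{n_0}h^{1/2}\mathsf w$. The function $\mathsf P(V-W)$ is a fixed point of
\[
\Phi(Z)=\mathsf P\big[(-\Delta)^{-1}m(hD)\NN(W+Y)-W\big],\qquad Y=Y_0+Z.
\]
Expanding in $Y$ gives three kinds of terms.

\emph{The source.} Subtracting the equation for $U$ and using \eqref{rules}, we see that the term independent of $Y$ is $\prec Kh^2e_2$. This is at most $K(h\jp k)^{1/2}\mathsf w$. For $h|k|$ bounded below, the source is $\prec o(1)e_0$, by \eqref{Uhat}, two applications of \eqref{laplace}, and \eqref{Achi}. Together these show that it is $\prec o(1)\mathsf w$.

\emph{The principal linear term.} This is
\[
\mathsf TY=-\mathsf P(-\Delta)^{-1}m(hD)\big(|W^\sharp|^2Y+2(W^\sharp\cdot Y)W^\sharp\big).
\]
Suppose that $|\hat Y|\le\mathsf w$ pointwise, and let $\kappa=h|k|$. By \eqref{laplace},
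\[
\frac{|\widehat{\mathsf TY}(k)|}{\mathsf w(k)}\le\frac{6m(\kappa\nu)}{\kappa^2}\int_0^\kappa A_\chi^{*2}((\kappa-s)\nu)\Big(\frac s\kappa\Big)^{3/2}\ee^{-M(\kappa-s)}ds+o(1),
\]
where the error tends to zero as $n_0\to\infty$, uniformly in $h$. The main term decreases with $M$. For $M=0$ its limit as $\kappa\to0$ is
\[
6\int_0^1(1-t)t^{3/2}dt=\frac{24}{35}<\frac34.
\]
For $\kappa$ bounded below it tends to zero as $M\to\infty$. We can therefore fix $M$ so that $|\widehat{\mathsf TY}|\le\frac34\mathsf w$ for all large $n_0$. If we only know $Y\prec\mathsf w$, then \eqref{rules} still gives $|\widehat{\mathsf TY}|\le K_1\mathsf w$ for some $K_1\ge1$.

\emph{The remaining terms.} If $Y\prec K\epsilon\mathsf w$, then by \eqref{rules} the other linear terms are $\prec K'\epsilon\mathsf w/n_0$, and the nonlinear terms are $\prec K'\epsilon^2\mathsf w$.

Now consider the set of sums $Z=Z'+Z''$ with
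\[
|\hat Z'|\le\epsilon\mathsf w,\qquad Z''\prec\frac{\epsilon\mathsf w}{8K_1}.
\]
It is weakly compact, hence closed, in $L^2$. Choose $\epsilon$ small, then $n_0$ large, and then $h$ small, so that $Y_0$ obeys the bound for $Z''$. Then
\[
|\widehat{\mathsf TY}|\le\big(\tfrac34+\tfrac18+\tfrac18\big)\epsilon\mathsf w=\epsilon\mathsf w,
\]
and all other terms of $\Phi(Z)$ together obey the bound for $Z''$. So $\Phi$ preserves the set.

The functions $W+Y$ and $V$ are bounded independently of $n_0$ and $h$. On such functions $\Phi$ has Lipschitz constant $O(n_0^{-2})$ in $L^2$. It therefore has a fixed point in the set, and this fixed point equals $\mathsf P(V-W)$. Since $\epsilon$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of \eqref{Vb}]
Let $V_{(n)}=\vartheta(D-n)V$. Lemma~\ref{high} gives $\|V_{(n)}\|_\infty\lesssim e_0(n)$. For $n\ne0$ put
\[
\gamma_n=\ee^{0.9\rho|n|}\|V_{(n)}\|_{L^2_w}.
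\]
Only finitely many $\gamma_n$ are nonzero, and $\gamma_n\lesssim1$ for bounded $n$ by \eqref{Va}. For large $|n|$, every product of blocks that contributes to $\vartheta(D-n)\NN(V)$ has a factor with nonzero index. Place the spatial weight on that factor. Then \eqref{Veq} gives $\gamma_n\le K|n|^{-2}\sup_{n'}\gamma_{n'}$, so $\sup_n\gamma_n\lesssim1$.

The blocks of $\NN(V)$ with large $|n|$ are therefore $O(\ee^{-0.9\rho|n|})$ in $L^2_w$. By \eqref{R}, the spectrum of $R$ lies in $|k|\ge3\pi/2h$. Since $0.9\cdot\frac32>\frac54$, this proves \eqref{Vb}.
\end{proof}

\subsection{The Pinning Force}

\begin{proof}[Proof of \eqref{Vc}]
By symmetry we may take $l=1$. The function $g=-R\cdot\partial_1V$ is integrable and has spectrum in $|k|\le7\pi/h$. Poisson summation gives
\[
\Pi_1(b)=\sum_{G\in(2\pi/h)\Z^2}\hat g(G)\ee^{-\ii G\cdot b},
\]
with a bounded number of terms. Since $g$ is odd in $x_1$, the terms with $G_1=0$ vanish.

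By \eqref{R}, \eqref{rules} and Lemma~\ref{high}, we have $R\prec Ke_2$ and $\partial_1(V-U^\flat)\prec Ke_1$. Consider first the contribution of $\partial_1U^\flat$ to $\hat g(G)$. It is at most
\[
K\int_{|p|\le2}|p|^{-1}|\hat R(G-p)|\,dp.
\]
Use $|\hat R|\lesssim1$ for $|p|<\ee^{-\rho|G|}$, and Cauchy--Schwarz elsewhere. This bounds the contribution by $Kh^{-1/2}e_2(G)=o(e_4(G))$. Hence $|\hat g(G)|\lesssim e_4(G)$, and all terms with $|G|>2\pi/h$ are $o(1/L_h)$.

It remains to treat $G=(2\pi/h,0)$. By Lemma~\ref{high}, replacing $V$ by $W$ in $(1-\chi(hD))\NN(V)\cdot\partial_1(V-U^\flat)$ changes its transform at $G$ by $o(e_4(G))$. For $k=\kappa/h$, the leading parts of the two transforms are
\[
\widehat{\NN(W)}\sim-2\ii h^{-2}A_\chi^{*3}(\kappa)\,\nu e(k),\qquad
\widehat{\partial_1W^\sharp}\sim h^{-1}\kappa_1A_\chi(\kappa)\,\nu e(k).
\]
One more application of \eqref{laplace} yields
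\[
\hat g(G)=-2\sqrt2\,\ii h^{-4}e(G)\,(I+o(1)),\qquad
I=\int_0^{2\pi}(1-\chi(\kappa))A_\chi^{*3}(\kappa)\,(2\pi-\kappa)A_\chi(2\pi-\kappa)\,d\kappa,
\]
where all functions are restricted to the first axis.

The integral $I$ does not depend on $\chi$. Use $2\chi A_\chi^{*3}=\sigma A_\chi$ and $\sigma(\kappa)=\sigma(2\pi-\kappa)$, and symmetrize the factor $2\pi-\kappa$. This gives
\[
I=\frac\pi2\Big(A_\chi^{*4}-(\sigma A_\chi)*A_\chi\Big)(2\pi).
\]
Write $A_\chi=A+\tilde A$, with $\tilde A$ supported in $[\pi,2\pi]$. At the point $2\pi$, terms with two factors $\tilde A$ vanish. There we have
\[
A_\chi^{*4}=A^{*4}+4A^{*3}*\tilde A,\qquad(\sigma A_\chi)*A_\chi=2(\sigma A)*\tilde A=4A^{*3}*\tilde A.
\]
Thus $I=\frac\pi2A^{*4}(2\pi)=\Lambda/8$.

Finally, $e(G)=2\sqrt2\,\pi\sqrt{\rho h}\,\ee^{-2\pi\rho/h}$. Hence $\hat g(\pm G)=\mp\ii(\pi/L_h)(1+o(1))$, which gives \eqref{Vc}. The error is a trigonometric polynomial of bounded degree in $b/h$, so it is also small in $C^1$.
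\end{proof}

\section{Conclusions and Future Challenges}

At strong coupling, the lattice can exert on a vortex a force of at most about $2\pi/L_h$ in each coordinate direction. Stationary configurations of well-separated vortices arise when this force balances the point-vortex interaction. For pairs this gives the critical separation \eqref{sep} and the critical coupling \eqref{Ct}. To leading order these are the same for co- and counterwinding vortices. Stable pairs persist arbitrarily close to the continuum limit, but only at exponentially large distances.

Several questions remain. Our nonexistence statement concerns states close to a product of vortices whose cores do not overlap. We have not shown that the states of Theorem~\ref{main} lie on the connected branches computed in~\cite{BCK}, nor have we resolved the order of the pitchfork and the turning point inside the $o(1)$ window of \eqref{Ct}. We expect that the exceptional set in Theorem~\ref{allC} is empty, but have not proved this. The conjecture of~\cite{BCK} that no pair travels or rotates rigidly at finite coupling is not settled here. The high-frequency description of Section IV may be useful for computing the radiation from such a moving pair.

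\end{document}
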